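\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={6.6in,9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\title{Only infinity can be split: existence and classification of equilibria in a de Finetti game with singular control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

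\begin{abstract}
We consider $N\ge2$ players who use singular controls to extract from a common diffusive resource until it is exhausted. For two players, Chlebicki and Lindensj\"o constructed Markovian equilibria without immediate exhaustion, under a growth condition on the drift that makes the one-player value infinite. We prove, for a constant profit rate and arbitrary Lipschitz coefficients, that a non-trivial equilibrium exists if and only if the one-player value is infinite. We also find all non-trivial equilibria with finite values. They are symmetric, they form a one-parameter family, and their values do not depend on $N$. For a state-dependent profit rate $g$ we characterize all finite equilibria without jumps. These exist exactly when the one-player value is infinite, provided that $x^{-k}g(x)$ is eventually non-increasing for some $k$; without this proviso both implications can fail. Jumps occur in a finite non-trivial equilibrium only if $g$ jumps up by a factor of at least $2N-1$, and this constant is sharp.
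\end{abstract}

\section{Introduction}\label{sec:intro}
Let $W$ be a Wiener process on a filtered probability space with the usual conditions. A resource is exploited by $N\ge2$ players, and its level follows
\[
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t-\sum_{i=1}^N dD^i_t,\qquad X_{0-}=x\ge0,
\]
up to the time $\tau$ at which it reaches $0$. The non-decreasing process $D^i$ is the cumulative extraction of player $i$. It is generated by a Markov strategy that may combine rates, local time pushes and jumps. Given a discount rate $r>0$ and a profit rate $g$, player $i$ earns
\[
\E_x\Big[\int_{[0,\tau]}e^{-rt}g(X_{t-})\circ dD^i_t\Big],
\]
an expression that is made precise in \eqref{eq:reward}. It is always an equilibrium for everyone to claim the whole resource at once. The question is when there are other equilibria.

This game was introduced, for $N=2$, by Chlebicki and Lindensj\"o \cite{CL}. Their main existence result \cite[Theorems 3.4 and 4.8]{CL} gives equilibria with no extraction below a threshold. It concerns profit rates that are piecewise smooth and eventually constant, and it assumes that
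\begin{equation}\label{eq:CL}
x\mapsto\mu(x)-(r+c)x\quad\text{is strictly increasing for large $x$, for some $c>0$.}
\end{equation}
They note that \eqref{eq:CL} makes the value $U$ of the one-player problem infinite, and offer this as an interpretation of their result. Our aim is to show that $U=\infty$ is in fact the exact condition, and to determine all the equilibria.

Let us describe other related work. Ekstr\"om and Lindensj\"o \cite{EL} study the de Finetti game with bounded extraction rates, which rule out instantaneous pre-emption. In the equilibria of \cite{CL}, and in ours, each player is kept indifferent by the extraction of the others. This mechanism appears in the deterministic commons model of Tornell and Velasco \cite{TV} and in the singular contribution game of Kwon \cite{Kwon}. Markov strategies given by a measure integrated against local time are used for stopping games in \cite{DGM}. Christensen and Oli\'u \cite{CO} recently constructed symmetric randomized equilibria of an $N$-player pre-emption stopping game under sufficient conditions. They observe that such equilibria force the one-player stopping value to be infinite \cite[Remark 2.12]{CO}. The corresponding implication for the control game is false for general $g$ (Example \ref{ex:a}).

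The closest work is \cite{CL}, from which we take the model, the indifference construction and the use of skew points at discontinuities of $g$. Our contributions are the following.
\begin{itemize}
\item For $g\equiv1$, a non-trivial equilibrium exists if and only if $U=\infty$, and we list all those with finite values (Theorem \ref{thm:const}). No shape condition is placed on the drift, and symmetry of the equilibria is proved, not assumed. If $\mu(x)-rx$ is bounded below, the criterion reads $\int_1^\infty(\mu(x)-rx)x^{-2}dx=\infty$.
\item For a general profit rate we characterize the finite equilibria without jumps (Theorem \ref{thm:char}). Under a one-sided growth condition on $g$, which all the profit rates in \cite[Theorem 4.8]{CL} satisfy, they exist if and only if $U=\infty$ (Theorem \ref{thm:exist}). This condition cannot be dropped from either implication.
\item Finite non-trivial equilibria with jumps require a point with $g(a)\ge(2N-1)g(a-)$ (Theorem \ref{thm:jumps}), and they can exist when equality holds.
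\end{itemize}
Two ideas allow us to dispense with \eqref{eq:CL}. We obtain candidate values by reflecting their derivative at the obstacle $g$, so the extraction region need not be guessed. We then show that if such a candidate exceeds the actual reward, the difference yields a supersolution that bounds the one-player value.

Section \ref{sec:model} sets up the game. Section \ref{sec:const} states the result for $g\equiv1$, Section \ref{sec:g} treats general profit rates, and Section \ref{sec:jumps} treats jumps. The appendices contain the results on differential equations that we need.

\section{Problem formulation and preliminary observations}\label{sec:model}
The following assumption is in force throughout.
\begin{assumption}\label{A1}
The functions $\mu:[0,\infty)\to\mathbb R$ and $\sigma:[0,\infty)\to(0,\infty)$ are Lipschitz continuous. The function $g:[0,\infty)\to(0,\infty)$ is right-continuous with left limits (RCLL), and its left limits are positive.
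\end{assumption}
We put $G(x)=\int_0^xg(y)dy$, and $\bar f(x)=\frac12(f(x)+f(x-))$ for any RCLL function $f$. We fix a Lipschitz constant $\theta$ for $\mu$ and $\sigma$ such that also $|\mu(x)|,\sigma(x)\le\theta(1+x)$.

\subsection{Strategies and Markovian equilibria}
\begin{definition}[Admissible strategies]
A strategy of player $i$ is a pair $(\nu^i,\cJ^i)$. Here $\nu^i$ is a $\sigma$-finite Borel measure on $(0,\infty)$, and $\cJ^i$ is a measurable function with $0\le\cJ^i(x)\le x$ such that $\{\cJ^i>0\}$ is a finite union of intervals and points.
\end{definition}
For a profile of strategies let $\nu=\sum_i\nu^i$ and $B=\bigcup_i\{\cJ^i>0\}$. As in \cite{CL}, one jump may trigger another. With $\alpha(x)=(x-\sum_i\cJ^i(x))^+$, player $i$ claims the amount $j^i(x)=\sum_{n\ge0}\cJ^i(\alpha^n(x))$ in state $x$, and we put $j=\sum_ij^i$. The controlled equation is
\begin{equation}\label{eq:SDE}
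X_t=x+\int_0^t\mu(X_s)ds+\int_0^t\sigma(X_s)dW_s-\xi_t-\sum_{0\le s\le t}j(X_{s-})\wedge X_{s-},\qquad t\le\tau,
\end{equation}
where $X_{0-}=x$ and $X$ is stopped at $\tau=\inf\{t\ge0:X_t=0\}$. The continuous extraction is $\xi=\sum_i\xi^i$, with $\xi^i_t=\int L^y_t\,\nu^i(dy)$ and $L^y$ the symmetric local time of $X$. All terms are required to be finite.

We call \eqref{eq:SDE} \emph{well posed} at $x$ if it has a strong solution and pathwise uniqueness holds. The reward is then
\begin{equation}\label{eq:reward}
J_i(x)=\E_x\Big[\int_0^\tau e^{-rt}\bar g(X_t)\,d\xi^i_t+\sum_{0\le t\le\tau}e^{-rt}\frac{j^i(X_{t-})}{j(X_{t-})}\big(G(X_{t-})-G(X_t)\big)\Big],
\end{equation}
the sum being over jump times. Otherwise $J_i(x)=-\infty$.

\begin{definition}[Equilibrium]
A profile is a (global Markovian Nash) \emph{equilibrium} if, for every $i$ and $x\ge0$, no change of strategy by player $i$ alone increases $J_i(x)$. It is \emph{finite} if all $J_i(x)$ are finite, \emph{jump-free} if $B=\emptyset$, and \emph{trivial} if $\tau=0$ for every $x$.
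\end{definition}
The equilibrium inequality is vacuous for an infinite reward, so we classify finite equilibria only.

\begin{remark}\label{rem:class}
The strategies of \cite{CL} have $\nu^i(dy)=\lambda^i(y)\sigma^{-2}(y)dy+\sum_{l=1}^{n_i}c^i_l\delta_{x^i_l}(dy)$, that is, a rate $\lambda^i$ and finitely many skew points. Our necessity proofs use three deviations: claiming everything, adding a jump at one point, and deleting $\nu^i$ on an interval. Each preserves that class. Also, Theorem \ref{thm:exist} provides equilibria given by rates alone. Hence our existence criteria and necessary conditions hold for the strategy class of \cite{CL} too.
\end{remark}

\subsection{Trivial equilibria}
A player who uses $\cJ^i(x)=x$ causes immediate absorption, so that \eqref{eq:SDE} is well posed. This player receives a share of at least $1/N$, and everything if nobody else jumps. Therefore, in any equilibrium, \eqref{eq:SDE} is well posed at every $x$ and
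\begin{equation}\label{eq:grab}
J_i\ge G/N\ \text{ everywhere},\qquad J_i\ge G\ \text{ outside }B.
\end{equation}
In particular $J_i=G/N$ in a trivial equilibrium. The profile with $\cJ^i(x)=x$ for all $i$ is such an equilibrium, as in \cite[Theorem 4.4]{CL}.

\subsection{Tools}\label{sec:tools}
Let $\cD$ be the class of locally absolutely continuous functions on $[0,\infty)$ whose right derivative $f'$ is RCLL and of locally bounded variation. Let $S$ be a scale function, with $S'(x)=\exp(-\int_0^x2\mu/\sigma^2)$, and let $m=2/(\sigma^2S')$. For $f\in\cD$ define a signed measure on $(0,\infty)$ by
\begin{equation}\label{eq:A}
\A f=\tfrac12\,df'+\frac{\mu f'-rf}{\sigma^2}\,dy=\frac{S'}{2}\Big(d\Big(\frac{f'}{S'}\Big)-rfm\,dy\Big).
\end{equation}
Let $\psi$ solve $\A\psi=0$ with $\psi(0)=0$ and $\psi'(0)=1$. By \eqref{eq:A}, $\psi'\ge S'>0$.

\emph{Local time and It\^o's formula} (see \cite[Sec. IV.7]{Protter}). The jumps of a solution are summable. Hence its right local time $L^{y+}_t$ has a version that is continuous in $t$ and RCLL in $y$, with left limits $L^{y-}_t$. We have $L^y=\frac12(L^{y+}+L^{y-})$ and $L^{y+}-L^{y-}=-2\int\1_{\{X=y\}}d\xi=-2\nu(\{y\})L^y$, so that
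\begin{equation}\label{eq:LT}
(1+\nu(\{y\}))\,L^{y+}_t=(1-\nu(\{y\}))\,L^{y-}_t .
\end{equation}
Put $\ell^y_t=\int_0^te^{-rs}dL^y_s$. For $f\in\cD$ and $t\le\tau$, the Meyer--It\^o and occupation time formulas give
\begin{equation}\label{eq:Ito}
e^{-rt}f(X_t)=f(x)+M_t+\int\ell^y_t\,(\A f-\bar f'\nu)(dy)-\sum_{0\le s\le t}e^{-rs}\big(f(X_{s-})-f(X_s)\big).
\end{equation}
The local martingale $M=\int e^{-rs}(\sigma f')(X_s)dW_s$ is bounded in $L^2$ if it is stopped when $X$ leaves a bounded set. The continuous part of the reward of player $i$ up to time $t$ is $\int\ell^y_t\,\bar g(y)\nu^i(dy)$.

\emph{Well-posedness.} Call $\nu$ \emph{regular} if it is finite on bounded sets and all its atoms are at most $1$. Bass and Chen \cite{BC} prove strong existence and pathwise uniqueness for $Y_t=Y_0+\int_0^ta(Y_s)dW_s+\int L_t^y(Y)\,\pi(dy)$ when $\pi$ is a finite signed measure with $|\pi(\{y\})|\le1$ for all $y$ and $a$ is, for instance, Lipschitz and between two positive constants. Apply this with $\pi$ the restriction of $\mu\sigma^{-2}dy-\nu$ to $(0,n)$, and let $n\to\infty$. There is no explosion, since $\xi$ is non-decreasing and $\mu$ has linear growth. Thus a jump-free profile with regular $\nu$ is well posed at every $x$.

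\emph{Restarting.} Let $\tau_y=\inf\{t\ge0:X_{t-}=y\}$. Consider a profile that is well posed everywhere. Let $T$ be of the form $\tau_u$ or $\tau_u\wedge\tau_v$, and suppose that $X$ has no jumps on $[0,T)$. After $T$ the process solves \eqref{eq:SDE} from $X_{T-}$, so uniqueness gives
\begin{equation}\label{eq:DP}
J_i(x)=\E_x\Big[\int_0^Te^{-rt}\bar g(X_t)\,d\xi^i_t+e^{-rT}J_i(X_{T-})\Big],
\end{equation}
where the last term is zero if $T=\infty$. A solution that is given only on $[0,T)$ can be continued by the solution from $X_{T-}$, so it too is unique. In particular, two such profiles that agree on an open interval without jumps generate the same paths until that interval is left.

\emph{An exit estimate.} Suppose in addition that $X$ stays in $[u,v]$ on $[0,T)$. Then $S(X_{(t\wedge T)-})-S(u)+\int_0^{t\wedge T}S'(X_s)d\xi_s$ is a non-negative local martingale, and Fatou's lemma yields
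\begin{equation}\label{eq:exit}
\big(\min_{[u,v]}S'\big)\E_x[\xi_T]+(S(v)-S(u))\,\mP_x(T<\infty,X_{T-}=v)\le S(x)-S(u).
\end{equation}

\subsection{The one-player problem}
Let $U(x)$ be the supremum of \eqref{eq:reward} for a single player. The next lemma is a standard computation, cf. \cite{SLG}.
\begin{lemma}\label{lem:U}
Let $\beta=\sup_{x\ge0}g(x)/\psi'(x)$. If $\beta<\infty$, then $U\le\beta\psi$, and $\sum_iJ_i\le\beta\psi$ for every profile. If $\beta=\infty$, then $U(x)=\infty$ for all $x>0$.
\end{lemma}
\begin{proof}
If $\beta<\infty$, apply \eqref{eq:Ito} to $f=\beta\psi$. Since $f'\ge g$, the total reward up to time $t$ is at most $f(x)+M_t$, which is thus a non-negative local martingale. This gives the bounds. Next, for $x\le u<v$, a single player who jumps to $u$ whenever $v$ is reached earns $\psi(x)(G(v)-G(u))/(\psi(v)-\psi(u))$. Letting $v\downarrow u$ gives $U(x)\ge\psi(x)g(u)/\psi'(u)$ for all $u\ge x$. As $g/\psi'$ is locally bounded, the last claim follows.
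\end{proof}
We write $U<\infty$ and $U=\infty$ for the two cases.

\section{All equilibria for a constant profit rate}\label{sec:const}
Let $g\equiv1$. We begin with a heuristic. Suppose that all players extract at a rate $\lambda$ and have the value $V$. A lump extraction is unprofitable if $V'\ge1$, and a player is willing to extract only where $V'=1$. Such a player could equally well abstain, so $\frac12\sigma^2V''+\mu V'-rV=(N-1)\lambda V'$. This leads to the initial value problem
\begin{equation}\label{eq:VI}
\min\big\{V'-1,\ \tfrac12\sigma^2V''+\mu V'-rV\big\}=0\ \text{ a.e.},\qquad V(0)=0,\quad V'(0)=p.
\end{equation}
By Lemma \ref{lem:Vp} below, for each $p\ge1$ it has exactly one solution $V_p$ with a locally Lipschitz derivative. The corresponding rate is
\[
\lambda_p=\frac{(\mu-rV_p)^+}{N-1}\,\1_{\{V_p'=1\}}.
\]

\begin{theorem}\label{thm:const}
Let $g\equiv1$ and $N\ge2$.
\begin{enumerate}[(I)]
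\item A non-trivial equilibrium exists if and only if $U=\infty$, that is, if and only if $\inf\psi'=0$.
\item If $U=\infty$, the finite non-trivial equilibria are exactly the jump-free profiles in which all players use the rate $\lambda_p$, for a common $p\ge1$. Each player then has the value $V_p$.
\item If $\mu(x)-rx$ is bounded below, then $U=\infty$ if and only if $\displaystyle\int_1^\infty\frac{\mu(x)-rx}{x^2}\,dx=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:jumps}, every finite non-trivial equilibrium is jump-free. If $U<\infty$, every equilibrium is finite by Lemma \ref{lem:U}. Hence (I) and (II) follow from Theorems \ref{thm:char} and \ref{thm:exist}, in which $\cP=[1,\infty)$. Part (III) follows from Theorem \ref{thm:exist} and Lemma \ref{lem:test}.
\end{proof}

\begin{example}
Let $\mu(x)=rx+x/\log^a(e+x)$ with $a>0$. For every $\sigma$ and $N$, a non-trivial equilibrium exists if and only if $a\le1$. Such equilibria also exist for the oscillating drift $\mu(x)=rx+x\sin^2(\log(1+x))$. None of these drifts satisfies \eqref{eq:CL}.
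\end{example}

\section{State-dependent profit rates}\label{sec:g}
\subsection{Characterization and existence of equilibria without jumps}
The next assumption is used only where it is stated.
\begin{assumption}\label{A2}
There are $k\ge0$ and $x_0\ge1$ such that $x^{-k}g(x)$ is non-increasing on $[x_0,\infty)$.
\end{assumption}
It holds, for example, if $g$ is eventually constant, eventually non-increasing, or a polynomial.

\begin{lemma}\label{lem:Vp}
For each $p\ge g(0)$ there is a unique $V_p\in\cD$ such that
\begin{equation}\label{eq:Sk}
V_p(0)=0,\quad V_p'(0)=p,\quad V_p'\ge g,\quad \A V_p\ge0,\quad \A V_p(\{V_p'>g\})=0.
\end{equation}
The derivative $V'_p$ is non-decreasing in $p$, and $V_p'\ge p\psi'$, with equality on every interval $[0,b]$ on which $g\le p\psi'$. It is locally Lipschitz on $[0,\infty)$ if $g$ is, and on $[x_0,\infty)$ under Assumption \ref{A2}.
\end{lemma}
\begin{proof}
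For $V\in\cD$ with $V(0)=0$ and $V'(0)=p$, put
\[
K(x)=\int_{(0,x]}\frac2{S'}\,d\A V,\qquad Y(x)=p+r\int_0^xVm\,dy-\frac{g(x)}{S'(x)}.
\]
By \eqref{eq:A}, $(V'-g)/S'=Y+K$. Thus \eqref{eq:Sk} says that $K$ is non-decreasing, that $Y+K\ge0$, and that $dK$ is carried by $\{Y+K=0\}$. By Skorokhod's lemma for RCLL paths \cite[Sec. 14.2]{Whitt}, this holds if and only if $K(x)=\sup_{[0,x]}Y^-$. Equivalently, $V(x)=\int_0^xV'$ with
\begin{equation}\label{eq:fix}
V'(x)=S'(x)\max\Big\{p+r\int_0^xVm\,dy,\ \sup_{z\le x}\Big(\frac{g(z)}{S'(z)}+r\int_z^xVm\,dy\Big)\Big\}.
\end{equation}
On a bounded interval the right side is Lipschitz in $V$ for the supremum norm on $[0,x]$. Picard iteration therefore gives a unique solution on every $[0,b]$.

The right side of \eqref{eq:fix} is non-decreasing in $(p,V)$, and deleting the second entry of the maximum gives the equation for $p\psi$. Comparing iterates proves the two inequalities. If $g\le p\psi'$ on $[0,b]$, then $p\psi$ satisfies \eqref{eq:Sk} there, and uniqueness gives equality. In both cases of the last statement we have, locally, $(g/S')(y)-(g/S')(x)\le C(y-x)$ for $x<y$. So the running supremum $K$ is locally Lipschitz.
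\end{proof}

The candidate strategy of each player is $(\nu_p,0)$, where
\begin{equation}\label{eq:nup}
\nu_p=\frac{\A V_p}{(N-1)\bar V_p'} .
\end{equation}
It prescribes no extraction below the threshold $b_p=\inf\{x:g(x)>p\psi'(x)\}$. In the interior of the intervals in the last statement of Lemma \ref{lem:Vp}, $g$ is differentiable a.e. and $V_p''=g'$ a.e. on $\{V_p'=g\}$. There $\nu_p=\lambda_p\sigma^{-2}dy$, with the locally bounded rate
\begin{equation}\label{eq:rate}
\lambda_p=\frac1{N-1}\Big(\mu+\frac{\sigma^2g'}{2g}-\frac{rV_p}{g}\Big)\1_{\{V_p'=g\}}\quad\text{a.e.}
\end{equation}

\begin{definition}
Let $\cP$ be the set of $p\ge g(0)$ such that $V_p'(y-)=g(y-)$ and $g(y)\le(2N-1)g(y-)$ at every discontinuity $y$ of $V_p'$.
\end{definition}
The discontinuities of $V_p'$ are the atoms of $\nu_p$. At such a point $g(y)=V_p'(y)>V_p'(y-)\ge g(y-)$, so $\cP=[g(0),\infty)$ if $g$ has no upward jumps. The mass of an atom is
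\[
\nu_p(\{y\})=\frac1{N-1}\cdot\frac{V_p'(y)-V_p'(y-)}{V_p'(y)+V_p'(y-)},
\]
and the non-atomic part of $\nu_p$ ignores the countably many discontinuities of $g$. Consequently
\begin{equation}\label{eq:P}
p\in\cP\iff N\nu_p\text{ is regular and }\bar V_p'=\bar g\ \ \nu_p\text{-a.e.}
\end{equation}

\begin{theorem}[Characterization]\label{thm:char}
A profile is a finite jump-free equilibrium if and only if all players use $(\nu_p,0)$, for a common $p\in\cP$, and the resulting process satisfies
\begin{equation}\label{eq:T}
\lim_{n\to\infty}V_p(n)\,\E_x[e^{-r\tau_n}]=0\quad\text{for all }x>0.
\end{equation}
Each player then has the value $V_p$. If $\sup_{x\ge1}G(x)/\psi(x)=\infty$, then \eqref{eq:T} holds for every $p\in\cP$.
\end{theorem}

\begin{theorem}[Equilibrium existence]\label{thm:exist}
Under Assumption \ref{A2}, the following are equivalent:
\begin{enumerate}[(I)]
\item $U=\infty$;
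\item $\sup_{x\ge1}G(x)/\psi(x)=\infty$;
\item for every $p\in\cP$, the profile in which all players use $(\nu_p,0)$ is an equilibrium with value $V_p$;
\item a finite jump-free equilibrium exists.
\end{enumerate}
Moreover, every $p\ge\sup_{[0,x_0]}g/\psi'$ belongs to $\cP$, and for such $p$ the measure $\nu_p$ is given by a locally bounded rate.
\end{theorem}
By Lemma \ref{lem:Vp}, $V_p(x)$ increases strictly to infinity with $p$, for each $x>0$. The function $V_p$ does not depend on $N$.

\begin{remark}
These theorems contain the equilibria of \cite[Theorems 4.7 and 4.8]{CL}. There $g$ is eventually constant, so Assumption \ref{A2} holds, and \eqref{eq:CL} gives $\inf\psi'=0$ by Theorem \ref{thm:const}(III). A threshold value function satisfying their verification conditions solves \eqref{eq:Sk} with $p=g(b)/\psi'(b)$, and this $p$ lies in $\cP$. Positivity of the left limits of $g$, which \cite{CL} does not require, enters only our necessity proofs.
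\end{remark}

\subsection{Proof of Theorem \ref{thm:char}}
\emph{Step 1: verification.} Let $p\in\cP$ and $V=V_p$. Suppose that players $2,\dots,N$ use $(\nu_p,0)$ and that player $1$ uses any strategy for which \eqref{eq:SDE} is well posed. By \eqref{eq:nup},
\[
\A V-\bar V'\nu=-\bar V'\nu^1\le-\bar g\nu^1 .
\]
Also, $V-G$ is non-decreasing. By \eqref{eq:Ito}, the reward of player $1$ up to time $t$ is at most $V(x)+M_t$, a non-negative local martingale. Hence $J_1\le V$.

If player $1$ also uses $(\nu_p,0)$, then by \eqref{eq:P} the equation is well posed and the last display is an equality. Optional stopping gives
\begin{equation}\label{eq:ver}
V(x)=\E_x\Big[\int_0^{\tau_n}e^{-rt}\bar g(X_t)\,d\xi^1_t\Big]+V(n)\,\E_x[e^{-r\tau_n}],\qquad x\le n.
\end{equation}
So the limit in \eqref{eq:T} exists and equals $\Psi(x):=V(x)-J_1(x)$. If it vanishes, the profile is an equilibrium with value $V$.

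\emph{Step 2: condition \eqref{eq:T} holds if $G/\psi$ is unbounded.} Suppose that $\Psi\not\equiv0$. For $0<x\le n$, \eqref{eq:DP} and \eqref{eq:ver} give
\[
\Psi(x)=\Psi(n)\,\E_x[e^{-r\tau_n}]=\frac{\Psi(n)}{V(n)}\cdot V(n)\,\E_x[e^{-r\tau_n}]\le\frac{\Psi(n)}{V(n)}\,V(x).
\]
Thus $\Psi/V$ is non-decreasing. Choosing $x$ with $\Psi(x)>0$ and letting $n\to\infty$ in the equality shows that $\Psi(n)/V(n)\to1$. By Lemma \ref{lem:lin}, $\Psi\in\cD$ and $\A\Psi=N\bar\Psi'\nu_p$. Monotonicity of $\Psi/V$ gives $\bar\Psi'\ge(\Psi/V)\bar V'$. Hence $F=V-(1-\frac1{2N})\Psi$ satisfies
\[
\A F=\big((N-1)\bar V'-(N-\tfrac12)\bar\Psi'\big)\nu_p\le0
\]
outside a bounded set. By \eqref{eq:W} and \eqref{eq:int}, $F/\psi$ is bounded above on $[1,\infty)$. Since $\Psi\le V$, we have $2NF\ge V\ge G$. So $G/\psi$ is bounded on $[1,\infty)$, which proves the last claim of the theorem.

It remains to prove necessity. We first give two lemmas that hold in every finite equilibrium, with or without jumps. We write $Z=\sum_iJ_i$.

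\begin{lemma}\label{lem:mono}
If $0\le y<x$ and $[0,x]\cap B=\emptyset$, then $J_i(x)-J_i(y)\ge G(x)-G(y)$.
\end{lemma}
\begin{proof}
Let $q=\E_y[e^{-r\tau_x}]<1$, and let $R$ be the expected reward of player $i$ before $\tau_x$ when starting from $y$. By \eqref{eq:DP}, $J_i(y)=R+qJ_i(x)$. Let player $i$ deviate by setting $\cJ^i(x)=x-y$ at the single point $x$. The new equation is well posed at $x$. Indeed, its solutions are concatenations of the original solution from $y$ run until $\tau_x$, and the lengths of these pieces are positive and i.i.d. The deviation earns $(G(x)-G(y)+R)/(1-q)$, which cannot exceed $J_i(x)$. Rearranging gives the claim.
\end{proof}

Call $b>0$ a \emph{ceiling} if the equilibrium process started from $b$ a.s. never exceeds $b$.

\begin{lemma}\label{lem:ceil}
Let $b$ be a ceiling with $[0,b]\cap B=\emptyset$. Then $g(b)\ge(2N-1)g(b-)$, $\nu(\{b\})=1$, and $\nu$ is finite on a left neighbourhood of $b$.
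\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:mono}, \eqref{eq:DP} and \eqref{eq:exit} with $x=v=b$ and $T=\tau_u$. As $u\uparrow b$,
\[
N(G(b)-G(u))\le Z(b)-Z(u)\le\E_b\Big[\int_0^{\tau_u}\bar g(X_t)\,d\xi_t\Big]\le(1+o(1))(b-u)\sup_{(u,b]}\bar g .
\]
Hence $Ng(b-)\le\max\{g(b-),\bar g(b)\}$, which gives the first claim. If $L^b$ vanished identically, the supremum could be taken over $(u,b)$, and we would get $Ng(b-)\le g(b-)$. So $L^b_t>0$ with positive probability for some $t$. As $X\le b$, we have $L^{b+}_t=0$, and thus $L_t^{b-}>0$ on this event. Now \eqref{eq:LT} gives $\nu(\{b\})=1$. On the same event $L^y_t$ is bounded away from zero for $y$ just below $b$, so $\xi_t<\infty$ gives the last claim.
\end{proof}

Now fix a finite jump-free equilibrium.

\emph{Step 3: $\nu$ is regular.} Start the process from a point $y>0$ that is not a ceiling. If $L^{y+}$ vanished identically, Tanaka's formula would make $(S(X)-S(y))^+$ a non-negative local supermartingale starting from $0$, and $y$ would be a ceiling. So $L^{y+}_t>0$ with positive probability for some $t$. By \eqref{eq:LT}, $\nu(\{y\})<1$, and $L^{y-}_t>0$ on the same event. Since $\xi_t<\infty$, the measure $\nu$ is finite near $y$.

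The function $g$ is RCLL and locally bounded away from zero. By Lemma \ref{lem:ceil}, a bounded set therefore contains only finitely many ceilings. It remains to show that $\nu((b,z))<\infty$ when $b$ is a ceiling or $0$, and $(b,z]$ contains no ceiling. Lemma \ref{lem:lin} applies on $[u,z]$ for each $u\in(b,z)$, and $J_i'\ge g$ there by Lemma \ref{lem:mono}. Hence $\A J_i=\bar J_i'\nu-\bar g\nu^i\ge\bar g(\nu-\nu^i)$ on $(b,z)$. Since $J_i,J_i'\ge0$, \eqref{eq:A} gives
\[
\int_{(u,z)}\frac{2\bar g}{S'}\,d(\nu-\nu^i)\le\frac{J_i'(z-)}{S'(z)}.
\]
Let $u\downarrow b$ and sum over $i$. This shows that $\nu$ is regular. Lemmas \ref{lem:lin} and \ref{lem:mono} now give
\begin{equation}\label{eq:Ji}
J_i\in\cD,\qquad J_i'\ge g,\qquad \A J_i-\bar J_i'\nu=-\bar g\nu^i .
\end{equation}

\emph{Step 4: $\bar J_i'=\bar g$ holds $\nu^i$-a.e.} Fix $n$ and let player $i$ deviate to $\1_{[n,\infty)}\nu^i$. The new total measure $\tilde\nu$ is regular, and the new reward satisfies $0\le\tilde J\le J_i$. By Lemma \ref{lem:lin} and \eqref{eq:Ji}, the function $H=J_i-\tilde J\ge0$ satisfies
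\[
\A H-\bar H'\tilde\nu=(\bar J_i'-\bar g)\1_{(0,n)}\nu^i\ge0 .
\]
The two profiles agree above $n$, so $H(x)=\E_x[e^{-r\tau_y}]H(y)\le H(y)$ for $x>y\ge n$. By Lemma \ref{lem:prop}, $H\le0$. Thus $H=0$ and the measure in the display vanishes. Since $n$ is arbitrary, the claim follows.

\emph{Step 5: symmetry.} For two players $i,l$ put $H=J_i-J_l$. Then $\A H-\bar H'\nu=\bar g(\nu^l-\nu^i)$. Where $H'(y-)>0$ we have $J_i'(y-)>g(y-)$, so by Step 4 this set is $\nu^i$-null. Suppose that $H$ is positive somewhere. Lemma \ref{lem:prop} then gives $z$ with $H'(y-)>0$ for all $y>z$. Player $i$ thus never extracts above $z$, and \eqref{eq:DP} yields $J_i(x)\le J_i(z)$ for $x>z$. This contradicts Lemma \ref{lem:mono}.

Hence all $J_i$ equal one function $J$, and by \eqref{eq:Ji} all $\nu^i$ coincide. By Step 4, $\A J=(N-1)\bar J'\nu^1$, and this measure is carried by $\{\bar J'=\bar g\}\subset\{J'=g\}$. So $J$ solves \eqref{eq:Sk} with $p=J'(0)$. Therefore $J=V_p$ and $\nu^i=\nu_p$. Finally, $p\in\cP$ by \eqref{eq:P}, and \eqref{eq:T} holds because $\Psi=0$.\hfill\qedsymbol

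\subsection{Proof of Theorem \ref{thm:exist}}
If $p\ge\sup_{[0,x_0]}g/\psi'$, then $V_p'$ is locally Lipschitz on $[0,\infty)$ by Lemma \ref{lem:Vp}. This proves the last statement, and with it (III)$\Rightarrow$(IV). Theorem \ref{thm:char} gives (II)$\Rightarrow$(III).

Put $w_0=\psi/\psi'$ and $c_1=2^{-k-1}$. Assumption \ref{A2} gives $g(y)\ge(y/x)^kg(x)$ for $x_0\le y\le x$. Together with \eqref{eq:w0} this yields
\begin{equation}\label{eq:size}
G(x)\ge c_1xg(x),\qquad w_0(x)\le C_1x,\qquad x\ge2x_0 .
\end{equation}
Hence $g/\psi'=gw_0/\psi\le(C_1/c_1)G/\psi$ for large $x$, and (I)$\Rightarrow$(II) follows from Lemma \ref{lem:U}.

It remains to prove (IV)$\Rightarrow$(I). Suppose that $U<\infty$ and that a finite jump-free equilibrium exists. By Theorem \ref{thm:char}, its value is some $V=V_p$ and \eqref{eq:T} holds. We show that the extraction is too weak for \eqref{eq:T}.

By \eqref{eq:W} and Lemma \ref{lem:U}, $V/\psi$ is non-decreasing and bounded. So $w=V/V'$ satisfies
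\begin{equation}\label{eq:gap}
w\le w_0,\qquad\int_1^\infty\Big(\frac1w-\frac1{w_0}\Big)dx<\infty .
\end{equation}
Call $x\ge2x_0$ a \emph{contact point} if $V'(x)=g(x)$. Since $V\ge G$, \eqref{eq:size} gives $c_1x\le w(x)\le C_1x$ at such points.

\emph{Step 1: there is $\varepsilon>0$ such that every sufficiently large contact point satisfies}
\begin{equation}\label{eq:alt}
\mu(x)\le\tfrac32rw(x)\quad\text{or}\quad\sigma(x)\ge\varepsilon x .
\end{equation}
Put $c_2=rc_1/(5(1+2\theta)^2)$ and choose $\varepsilon\in(0,\frac14)$ with
\[
20\theta\varepsilon\le rc_1,\qquad(1-2\varepsilon)^{-k}\le1.1,\qquad\varepsilon^2(e^{c_2/\varepsilon}-1)>1.3\,c_2C_1 .
\]
Let $x$ be a contact point at which \eqref{eq:alt} fails, and let $\omega=w(x)$. On $I=[(1-2\varepsilon)x,x]$ we have
\[
\mu\ge1.4\,r\omega,\qquad\sigma\le(1+2\theta)\varepsilon x,\qquad w\le V(x)/g\le1.1\,\omega .
\]
By \eqref{eq:Ric}, at the points of $I$ where $w_0\le1.3\,\omega$,
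\[
w_0'\ge1+\frac{c_2}{\varepsilon^2x}\,w_0 .
\]
If $w_0\le1.3\,\omega$ on the whole left half of $I$, integration gives $w_0\ge\varepsilon^2x(e^{c_2/\varepsilon}-1)/c_2>1.3\,\omega$ at the midpoint, a contradiction. Moreover $w_0$ cannot cross the level $1.3\,\omega$ downwards in $I$. So $w_0\ge1.3\,\omega$ on the right half of $I$, and
\[
\int_{(1-\varepsilon)x}^x\Big(\frac1w-\frac1{w_0}\Big)dy\ge\frac{\varepsilon x}{8\omega}\ge\frac{\varepsilon}{8C_1}.
\]
By \eqref{eq:gap}, this is impossible for large $x$.

\emph{Step 2: a bound on a logarithmic derivative.} By \eqref{eq:rate} and Assumption \ref{A2}, $\lambda_p\le\mu-rw+k\sigma^2/(2x)$ at a.e. contact point, and $\lambda_p=0$ at the other points of $[2x_0,\infty)$. In the second case of \eqref{eq:alt} we have $\mu\le2\theta x\le2\theta\sigma^2/(\varepsilon^2x)$. Using $1/x\le C_1/w$, we find $z\ge2x_0$ and $C_2$ such that
\begin{equation}\label{eq:lam}
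\lambda_p\le\tfrac12rw+C_2\sigma^2/w\quad\text{a.e. on }[z,\infty).
\end{equation}
Let $\Phi$ solve $\frac12\sigma^2\Phi''+(\mu-N\lambda_p)\Phi'=r\Phi$ on $[z,\infty)$, with $\Phi(z)=0$ and $\Phi'(z)=1$. Then $\Phi,\Phi'>0$ on $(z,\infty)$. The function $V$ solves the same equation with $N-1$ in place of $N$. Hence $\rho=w\Phi'/\Phi$ satisfies
\[
(\log\rho)'=\frac2{\sigma^2}\Big(\lambda_p-rw\Big(1-\frac1\rho\Big)\Big)-\frac{\rho-1}{w}\quad\text{a.e.}
\]
By \eqref{eq:lam}, this is non-positive where $\rho\ge\max\{2,1+2C_2\}$. So $\rho$ is bounded on $[z+1,\infty)$, say by $C_3$.

\emph{Step 3: $h=\Phi/\psi$ is bounded.} We use the Wronskian $\cW$ of \eqref{eq:W}. Since $\cW\Phi(z)>0$ and $\A\Phi\ge0$, the function $h$ is increasing. On $[z+1,\infty)$ we have $\Phi'=\rho\Phi V'/V\le(C_3/p)hV'$, because $V\ge p\psi$. Thus $\A\Phi=N\Phi'\nu_p\le(2C_3/p)\,h\,\A V$ there. Integrating \eqref{eq:W} gives $\cW\Phi(x)\le\cW\Phi(z+1)+(2C_3/p)h(x)\cW V(x)$, that is,
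\[
h'\le\cW\Phi(z+1)\,\frac{S'}{\psi^2}+\frac{2C_3}{p}\,h\,\Big(\frac V\psi\Big)'.
\]
Both $S'/\psi^2$ and $(V/\psi)'$ are integrable at infinity, so $h$ is bounded by Gronwall's inequality.

Finally, for $z<x<n$, \eqref{eq:Ito} gives $\E_x[e^{-r\tau_n};\tau_n<\tau_z]=\Phi(x)/\Phi(n)$. Therefore
\[
V(n)\,\E_x[e^{-r\tau_n}]\ge p\psi(n)\frac{\Phi(x)}{\Phi(n)}\ge\frac{p\,\Phi(x)}{\sup h}>0,
\]
which contradicts \eqref{eq:T}.\hfill\qedsymbol

\subsection{Examples}\label{sec:ex}
We show that without Assumption \ref{A2} neither of (I) and (IV) implies the other. Take $N=2$, $r=1$, $\mu(x)=x$ and $\sigma^2=2$. Then $\psi(x)=x$, so $U<\infty$ exactly when $g$ is bounded.

In both examples $g\ge1$ is locally Lipschitz and $g(0)=1$. Hence $\cP=[1,\infty)$ and $\lambda_p=(x+g'/g-V_p/g)\1_{\{V_p'=g\}}$. Since $V_p(x)\ge x$, this rate vanishes a.e. on $\{g=1\}$. Let $\Phi$ solve $\Phi''+(x-2\lambda_p)\Phi'=\Phi$ with $\Phi(0)=0$ and $\Phi'(0)=1$. Then $\E_x[e^{-\tau_n}]=\Phi(x)/\Phi(n)$, so \eqref{eq:T} means that $V_p/\Phi\to0$.

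By \eqref{eq:W}, $h(x)=\Phi(x)/x$ is non-decreasing and at least $1$. Moreover, \eqref{eq:W} and the bound $\int_y^\infty t^{-2}e^{-t^2/2}dt\le y^{-3}e^{-y^2/2}$ show that
\begin{equation}\label{eq:exb}
\frac{f(x)}x\le f'(0)+\int_0^x\frac{2}{y^2}\,\A f(dy)\qquad\text{if $f\in\cD$, $f(0)=0$ and $\A f\ge0$.}
\end{equation}

\begin{example}[A jump-free equilibrium with $U<\infty$]\label{ex:a}
Let $x_n=100\cdot2^n$, $n\ge1$. Let $g=4$ on each $[x_n,x_n+1]$, let $g=1$ outside the intervals $I_n=(x_n-1,x_n+2)$, and interpolate linearly. Take $p=1$ and $V=V_p$. The measure $2\A V$ is carried by $\bigcup_n I_n$ and has density at most $3+3y$. By \eqref{eq:exb}, $V(x)/x\le1+\sum_n12/(x_n-1)\le2$.

Where $V'>g$ we have $V''=V-xV'\le x(2-V')$, so $V'$ never exceeds $4$. Hence on $[x_n,x_n+1]$ we have $V'=g$, $\lambda_p\ge x/2$ and $\Phi''\ge\Phi$. This gives $\Phi(x_n+1)\ge\frac32\Phi(x_n)$ for every $n$, so $h\to\infty$. Thus \eqref{eq:T} holds, and Theorem \ref{thm:char} gives an equilibrium, although $U(x)\le4x$.
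\end{example}

\begin{example}[No finite non-trivial equilibrium with $U=\infty$]
Let $x_n=2^{n^2}$, $n\ge1$. Let $g(x_n)=n$, let $g=1$ outside the intervals $I_n=(x_n-1/x_n,x_n+1/x_n)$, and interpolate linearly. For any $p\ge1$ we have $\lambda_p\le x+(g'/g)^+$, and so $\int_{I_n}\lambda_p\le2+\log n$. Thus $Q(x)=\exp(2\int_0^x\lambda_p)$ is at most $e^{4n}(n!)^2$ on $I_n$, and $\int_0^\infty y^{-2}dQ(y)<\infty$.

Integrating $(\Phi'e^{x^2/2}/Q)'=\Phi e^{x^2/2}/Q\le hxe^{x^2/2}$ gives $\Phi'\le hQ$. Hence $2\A\Phi=2\lambda_p\Phi'dy\le h\,dQ$. By \eqref{eq:exb} and Gronwall's inequality, $h$ is bounded. So \eqref{eq:T} fails for every $p$. By Theorems \ref{thm:char} and \ref{thm:jumps}, every finite equilibrium is trivial.
\end{example}

\section{Equilibria with jumps}\label{sec:jumps}
We now ask when a non-trivial equilibrium can involve jumps.

\begin{theorem}\label{thm:jumps}
If a finite equilibrium is neither trivial nor jump-free, then $a=\inf B$ is positive and
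\[
g(a)\ge(2N-1)g(a-).
\]
Thus, if $g(y)<(2N-1)g(y-)$ for all $y>0$, Theorem \ref{thm:char} describes all finite non-trivial equilibria.
\end{theorem}
\begin{proof}
We first note that, for any profile,
\begin{equation}\label{eq:avoid}
\text{no solution takes a value in an open interval $O\subset(0,\infty)$ for which $O\setminus B$ is finite.}
\end{equation}
Otherwise, by right-continuity, it would stay in $O$ during a time interval. At all but countably many of these times $X_t=X_{t-}\notin B$. But by the occupation time formula, $X$ spends no time in the finite set $O\setminus B$.

\emph{The case $a=0$ is impossible.} Here $B$ contains an interval $(0,\varepsilon)$. As the equilibrium is non-trivial, \eqref{eq:avoid} shows that $(0,\infty)\setminus B$ is infinite. So there are $0<u<v$ such that $(0,u)\setminus B$ is finite and $(u,v]\cap B=\emptyset$.

Suppose that $u\notin B$. By \eqref{eq:avoid}, the process started from $u$ is continuous and stays in $[u,v]$ until $\tau_v$. Then $S(X_{t\wedge\tau_v})-S(u)$ is a non-negative local supermartingale starting from $0$. So $X\equiv u$, which contradicts $\sigma(u)>0$. Hence $u\in B$. By \eqref{eq:avoid} the process jumps from $u$ to $0$, and $Z(u)=G(u)$. For $x\in(u,v)$ and $T=\tau_u\wedge\tau_v$, \eqref{eq:grab} and \eqref{eq:DP} give
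\[
NG(x)\le Z(x)\le\big(\sup_{[u,v]}\bar g\big)\E_x[\xi_T]+G(u)+Z(v)\,\mP_x(T<\infty,X_{T-}=v).
\]
Letting $x\downarrow u$ and using \eqref{eq:exit}, we get $NG(u)\le G(u)$, a contradiction.

\emph{The case $a>0$, $a\in B$ is impossible.} The process jumps from $a$ to $y=\alpha(a)<a$, so $Z(a)=Z(y)+G(a)-G(y)$. For $u<a$ close to $a$, Lemma \ref{lem:mono} gives $Z(u)\ge Z(y)+N(G(u)-G(y))\ge Z(a)$. Take $x=(u+a)/2$ and $T=\tau_u\wedge\tau_a$. By Lemma \ref{lem:mono}, \eqref{eq:DP} and \eqref{eq:exit}, as $u\uparrow a$,
\[
N(G(x)-G(u))\le Z(x)-Z(u)\le\big(\sup_{(u,a)}\bar g\big)\E_x[\xi_T]\le(g(a-)+o(1))(x-u).
\]
This gives $Ng(a-)\le g(a-)$, a contradiction.

Thus $a>0$ and $a\notin B$, and $B$ contains an interval $(a,a+\varepsilon)$. Since $X$ has no upward jumps, \eqref{eq:avoid} shows that $a$ is a ceiling. Lemma \ref{lem:ceil} completes the proof.
\end{proof}

The constant $2N-1$ cannot be improved. The following example, in which the players share the reflection at one point, is modelled on the case study in \cite[Sec. 5]{CL}.

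\begin{example}
Let $N\ge2$ and take $r,\mu,\sigma$ as in Section \ref{sec:ex}. Let $g=1$ on $[0,1)$ and $g=2N-1$ on $[1,\infty)$. Then Assumption \ref{A2} holds and $U<\infty$. Let every player use $\nu^i=\delta_1/N$ and $\cJ^i(x)=x\1_{\{x>1\}}$.

From $x>1$, absorption is immediate whatever one player does, and no share above $1/N$ is attainable. From $x\le1$, every solution stays in $[0,1]$ by \eqref{eq:avoid}, also after a unilateral deviation. Without a deviation the solution is the diffusion reflected at $1$. On $(0,1]$ we have $\A G=(N-1)\delta_1=(N-1)\bar g\nu^i$. So \eqref{eq:Ito} with $f=G$ shows that conforming earns $G(x)$ and that no deviation earns more. The profile is therefore a non-trivial equilibrium.
\end{example}
We do not classify the equilibria with jumps that can arise when $g(a)\ge(2N-1)g(a-)$ at some point.

\appendix
\section{Results for the fundamental solution}
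For $f\in\cD$ put $\cW f=(f'\psi-f\psi')/S'$. By \eqref{eq:A},
\begin{equation}\label{eq:W}
\Big(\frac f\psi\Big)'=\frac{S'}{\psi^2}\,\cW f,\qquad d\,\cW f=\frac{2\psi}{S'}\,\A f,\qquad\cW f(0)=-f(0).
\end{equation}
Since $\psi'\ge S'$,
\begin{equation}\label{eq:int}
\int_1^\infty\frac{S'}{\psi^2}\,dx\le\frac1{\psi(1)}<\infty .
\end{equation}
The function $w_0=\psi/\psi'$ satisfies $w_0(0)=0$ and
\begin{equation}\label{eq:Ric}
w_0'=1+\frac{2w_0}{\sigma^2}(\mu-rw_0).
\end{equation}
Let $C_1=2\max\{1,\theta/r\}$. Wherever $w_0>\frac12C_1(1+x)$ we have $w_0'\le1\le\frac12C_1$. So $w_0\le\frac12C_1(1+x)$ everywhere, and
\begin{equation}\label{eq:w0}
w_0(x)\le C_1x,\qquad x\ge1.
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that $\eta(x)=\mu(x)-rx$ is bounded below. Then $x/\psi(x)$ is bounded on $[1,\infty)$ if and only if $\int_1^\infty\eta(x)x^{-2}dx<\infty$.
\end{lemma}
\begin{proof}
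Below, $c$ and $C$ are positive constants that may change from line to line. Put $\zeta=w_0-x$ and $\kappa=2rw_0/\sigma^2$. By \eqref{eq:Ric},
\begin{equation}\label{eq:zeta}
\zeta'=\kappa\,(\eta/r-\zeta),\qquad\zeta(0)=0.
\end{equation}
So $\zeta$ is bounded below, and $cx\le w_0\le C_1x$ on $[1,\infty)$. Since $(\log(x/\psi))'=\zeta/(xw_0)$, the ratio $x/\psi$ is bounded if and only if $\int_1^\infty|\zeta|x^{-2}dx<\infty$.

Suppose that the latter integral is finite. Put $\phi=\log(w_0/x)$ and $s=\sigma^2/(2x^2)$. On $[1,\infty)$ both are bounded, $|\phi|\le C|\zeta|/x$, and $|s'|\le C/x$. By \eqref{eq:zeta},
\[
\frac{\eta-r\zeta}{x^2}=s\,\frac{\zeta'}{w_0}=s\phi'+\frac{s\zeta}{xw_0}.
\]
Integrating $s\phi'$ by parts shows that $\int_1^n\eta x^{-2}dx$ is bounded in $n$.

Conversely, suppose that $\int_1^\infty\eta^+x^{-2}dx<\infty$. Solving \eqref{eq:zeta} gives
\[
\zeta^+(x)\le\zeta^+(1)+\frac1r\int_1^x\eta^+(t)\,\kappa(t)\,e^{-\int_t^x\kappa}\,dt .
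\]
On $[t,t+\sigma(t)]$ we have $\sigma\le(1+\theta)\sigma(t)$, and hence $\kappa\ge c\kappa(t)$. Splitting the next integral at $t+\sigma(t)$ yields
\[
\int_t^\infty\kappa(t)\,e^{-\int_t^x\kappa}\,\frac{dx}{x^2}\le\frac1{ct^2}+\frac{\kappa(t)}{t}\,e^{-c\kappa(t)\sigma(t)}\le\frac C{t^2},
\]
where the last step uses $t\kappa(t)\le C(\kappa(t)\sigma(t))^2$. By Tonelli's theorem, $\int_1^\infty\zeta^+x^{-2}dx<\infty$.
\end{proof}

\section{Linear equations with measure coefficients}
\begin{lemma}\label{lem:lin}
Consider a jump-free profile that is well posed everywhere, and suppose that $J_i$ is finite. Let $0\le u<v$, and suppose that $\nu$ is finite on $(u,v)$ with atoms at most $1$. Then $J_i$ agrees on $[u,v]$ with a function in $\cD$, and
\begin{equation}\label{eq:lin}
\A J_i-\bar J_i'\nu=-\bar g\nu^i\quad\text{on }(u,v).
\end{equation}
\end{lemma}
\begin{proof}
Given $f(v)$ and $f'(v-)$, the equation $\A f-\bar f'\nu=-\bar g\nu^i$ can be solved uniquely from right to left. To see this, cut $(u,v)$ at finitely many points into open intervals of small length and small $\nu$-mass. On each of these the integrated equation for $f'$ is a contraction in the supremum norm. At a cut point $y$ the equation reads
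\[
(1+\nu(\{y\}))f'(y-)=(1-\nu(\{y\}))f'(y)+2\bar g(y)\nu^i(\{y\}),
\]
and this determines $f'(y-)$. For such a solution, $x\in(u,v)$ and $T=\tau_u\wedge\tau_v$, formula \eqref{eq:Ito} gives
\[
f(x)=\E_x\Big[\int_0^Te^{-rt}\bar g(X_t)\,d\xi^i_t+e^{-rT}f(X_T)\Big].
\]
In the same way, a solution of the homogeneous equation that vanishes at $u$ and $v$ vanishes identically. Hence, with $f(v)=J_i(v)$ fixed, the affine map $f'(v-)\mapsto f(u)$ is not constant, and we can arrange that $f(u)=J_i(u)$. Then $f=J_i$ on $[u,v]$ by \eqref{eq:DP}.
\end{proof}

\begin{lemma}\label{lem:prop}
Let $\nu$ be regular, and let $H\in\cD$ satisfy $H(0)=0$. Suppose that the measure $\A H-\bar H'\nu$ is non-negative on $\{y:H'(y-)>0\}$. Then either $H\le0$, or there is $z>0$ such that $H'(y-)>0$ for all $y>z$.
\end{lemma}
\begin{proof}
If $H$ is positive somewhere, there is $z>0$ with $H(z)>0$ and $\gamma:=H'(z)/S'(z)>0$. Let $y=\inf\{x>z:H'(x)/S'(x)\le\gamma/2\}$. Then $y>z$, and it suffices to show that $y=\infty$. On $(z,y)$ the functions $H$, $H'$ and $H'(\cdot-)$ are positive. So $\A H\ge0$ there, and $H'/S'$ is non-decreasing on $[z,y)$ by \eqref{eq:A}. If $y<\infty$, then $H'(y-)\ge\gamma S'(y)$, and the hypothesis at the point $y$ gives
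\[
(1-\nu(\{y\}))H'(y)\ge(1+\nu(\{y\}))H'(y-)>0 .
\]
As $\nu(\{y\})\le1$, this forces $H'(y)\ge H'(y-)\ge\gamma S'(y)$. But right-continuity gives $H'(y)\le\gamma S'(y)/2$, a contradiction.
\end{proof}

\end{document}
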